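\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ns}{{\sf Ns}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The $S$-fundamental group scheme of singular varieties]{Birational invariance of the $S$-fundamental group scheme for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
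We work over an algebraically closed field of characteristic $p>0$. We prove that the $S$-fundamental group scheme is a birational invariant of normal proper varieties with the following singularities: complete intersections which are rational in codimension two, linearly reductive quotients of strongly $F$-regular complete intersections, and klt threefold singularities if $p>5$. More generally, it is preserved by dominant rational maps between such varieties with separably rationally connected generic fibre.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. On a proper variety over $k$, the numerically flat bundles serve as a substitute for the unitary local systems of complex geometry and their extensions. The group scheme which classifies them was introduced for curves in \cite{BPS} and in general in \cite{L1}. The \'etale and Nori fundamental groups are quotients of it.

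\begin{defn}[\cite{L1}, 6.1]
A vector bundle on a proper scheme over a field is \emph{numerically flat} if it is nef and has nef dual. On a proper variety $X/k$ these bundles form a Tannakian category $\Ns(X)$. The \emph{$S$-fundamental group scheme} $\pi_1^S(X,x)$ is its Tannaka dual with respect to the fibre at $x\in X(k)$.
\end{defn}

Birational invariance of $\pi_1^S$ was proved for smooth projective surfaces by Langer (\cite{L1}, 8.3), and for all smooth projective varieties by Hogadi and Mehta \cite{HM}. Li and Wang \cite{LW} extend this to several related group schemes. Langer \cite{L3} shows that $\pi_1^S$ of a smooth projective variety can be computed on any open subset whose complement has codimension at least two.

Other fundamental groups suggest that smoothness is not the right hypothesis. By Grothendieck's purity theorem (\cite{SGA2}, X.3.4), complete intersection singularities of codimension at least three are harmless for the \'etale fundamental group; see \cite{CS} for purity in flat cohomology. Over $\mathbb C$, the theorems of Koll\'ar \cite{Ko} and Takayama \cite{Ta} allow klt singularities, and also rationally connected fibres. We prove results of both types for $\pi_1^S$.

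\begin{defn}\label{adm}
A normal variety is \emph{admissible} if it has an \'etale covering by varieties each of which is of one of the following kinds:
\begin{enumerate}
\item[(a)] a normal variety whose local rings of dimension two are rational singularities and whose local rings of dimension at least three are complete intersections;
\item[(b)] a quotient $W\git G$, where $W$ is an affine, strongly $F$-regular, local complete intersection variety and $G$ is a linearly reductive group scheme of finite type, not necessarily reduced;
\item[(c)] if $p>5$, a threefold which is klt for some boundary $\Q$-divisor.
\end{enumerate}
\end{defn}

For example, a local complete intersection is admissible if it is regular in codimension two or has canonical singularities. Toric varieties and linearly reductive quotient singularities are also admissible.

\begin{thm}\label{main}
Let $\phi:Y\dashrightarrow X$ be a dominant rational map of admissible proper varieties, defined at $y\in Y(k)$. Assume that $\phi$ is birational or, more generally, that $k(Y)$ is the function field of a smooth projective separably rationally connected variety over $k(X)$. Then $\phi$ induces an isomorphism
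$$\pi_1^S(Y,y)\cong\pi_1^S(X,\phi(y)).$$
If $\phi$ is a morphism, then $Y$ may be any normal proper variety.
\end{thm}

No flatness is assumed, and there is no condition on the special fibres. For earlier results on fibrations see (\cite{L2}, \S2) and \cite{Co}. For local complete intersections, the condition in codimension two is exactly what the underlying descent theorem \eqref{descent} requires. Theorem \ref{main} fails for general isolated Gorenstein singularities of dimension three, and for general klt singularities (see \eqref{sharp}). We have not been able to decide whether it holds for all strongly $F$-regular varieties.

Here is the plan of the proof. Resolve $\phi$ by its normalized graph:
$$\xymatrix{
 & Z\ar[dl]_g\ar[dr]^f & \\
Y\ar@{-->}[rr]^{\phi} & & X
}$$
We must show that a numerically flat bundle $V$ on $Z$ descends along $f$ and $g$. The proof in \cite{HM} uses flatness of Frobenius and a Chern class criterion on the smooth base. Our argument is local on the base. We show that multiplication by one fixed function, on every Frobenius pull back of $V$, factors through a trivial bundle. On a complete intersection this gives the purity theorem \eqref{purity}. Quotient singularities are treated by testing $V$ on equivariant arcs, which we construct in \eqref{arcs}. Descent in codimension one is also tested on arcs, and threefolds are treated by the minimal model program.

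\section{A purity theorem}

We write $E_e$ for the pull back of a vector bundle $E$ by the $e$-th power of the absolute Frobenius $F$, and we put $q=p^e$.

\begin{thm}\label{purity}
Let $(R,\fm)$ be a normal local domain of dimension $d\geq2$, essentially of finite type over $k$, with punctured spectrum $U$. Assume that $R$ is regular, or that $R$ is a complete intersection and $d\geq3$. Let $\pi:Z\to\Spec R$ be proper and surjective, and let $M$ be a vector bundle on $U$. If $\pi^*M$ extends to a vector bundle $V$ on $Z$ which is numerically flat on the closed fibre, then $M$ is trivial.
\end{thm}

For $h\in R$, call a vector bundle $E$ on an $R$-scheme \emph{$h$-trivial} if $h\cdot{\rm id}_E$ factors through a trivial bundle of finite rank. This property passes to duals and to direct summands.

\begin{lem}\label{uniform}
Let $(R,\fm)$ be a noetherian local domain containing $k$. Let $Z\to\Spec R$ be projective, surjective and generically finite, with $Z$ integral. Let $V$ be a vector bundle on $Z$ which is numerically flat on the closed fibre $Z_0$. Then there is $0\neq h\in R$ such that $V_e$ is $h$-trivial for every $e\geq0$.
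\end{lem}

\begin{proof}
Embed $Z$ in $\mathbb P^N_R$. Call a set of vector bundles on $Z$ \emph{uniform} if there is $j_0$ such that $H^i(Z,E(j))=0$ for all $i>0$, all $j\geq j_0$ and all $E$ in the set.

We claim that $\{V_e\}$ and $\{V_e^*\}$ are uniform. Numerically flat bundles of given rank on a projective scheme over a field form a bounded family (\cite{FL}, \S2), so the required vanishing holds on $Z_0$. Regard $\sG=\bigoplus_l\fm^l\sO_Z/\fm^{l+1}\sO_Z$ as a coherent sheaf on $Z_0\times\A^s$, where $s$ is the number of generators of $\fm$. It has a left resolution by finite sums of sheaves $\sO(-a)$, and cohomology vanishes in degrees above $N$. Hence $H^i(\sG\otimes V_e(j))=0$ for $i>0$ and $j\geq j_0$, with $j_0$ independent of $e$. The same holds for $V^*$. The claim follows from the theorem on formal functions.

The members $E$ of a uniform set are all $a$-regular for some $a$. Generators of $H^0(E(a))$ then give an exact sequence of vector bundles
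\begin{equation*}
0\to K_E\to\sO_Z(-a)^n\to E\to0,\tag{$*$}
\end{equation*}
where $n$ depends on $E$. By regularity, $H^i(K_E(a+j))$ injects into $H^i(\sO_Z(j))^n$ for $i>0$ and $j\geq0$. So the $K_E$ form a uniform set. Tensor $(*)$ with a member $E'$ of a second uniform set. Descending induction on $i$, for all pairs of uniform sets at once, shows that the bundles $E\otimes E'$ form a uniform set.

Now take $E=V_e$ in $(*)$. Choose $b>0$ such that $H^1(K_{V_e}\otimes V_e^*(b))=0$ for all $e$, and a nonzero section $\tau$ of $\sO_Z(b)$. Then $\tau$ kills the class of $(*)$, so $\tau:V_e(a-b)\to V_e(a)$ factors through $\sO_Z^n$. The generic fibre of $Z$ is the spectrum of a field, so every line bundle on $Z$ has a nonzero section. Composing with fixed sections of $\sO_Z(a-b)$ and $\sO_Z(-a)$, we get a nonzero element of $H^0(Z,\sO_Z)$ whose action on every $V_e$ factors through a trivial bundle. This element is integral over $R$, so it divides a nonzero $h\in R$.
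\end{proof}

The length inequality in Step (2) of the next proof is Dutta's \cite{Du}. For other applications of Frobenius to bundles on punctured complete intersections, see \cite{DLM}.

\begin{lem}\label{free}
Let $R$ and $U$ be as in \eqref{purity}, and let $0\neq h\in R$. Let $M$ be a vector bundle on $U$ such that every $M_e$ is $h$-trivial. Then $M$ is trivial.
\end{lem}

\begin{proof}
We may assume $h\in\fm$. Write $\ell$ for length.

\smallskip\noindent\underline{Step (1)}: If $d\geq3$, then $\ell H^1(U,M_e)=O(q^{d-1})$.

Dualizing the beginning of a free resolution of $\Gamma(U,M^*)$ gives a complex
$$C:\quad R^a\xrightarrow{\ A\ }R^b\xrightarrow{\ B\ }R^{b'}$$
in degrees $0,1,2$, such that $0\to M\to C|_U$ is locally split exact. We have $H^1(U,\sO_U)=0$ because $R$ has depth at least three. Hence $H^1(U,M_e)=H^1(F^{e*}C)$, and this module is killed by $h$.

Choose a system of parameters $h,x_2,\dots,x_d$. After replacing the $x_i$ by powers, there are matrices $\sigma_i,\tau_i$ over $R$ with $x_i\cdot{\rm id}=A\sigma_i+\tau_iB$. So $x_i^q$ kills $H^1(F^{e*}C\otimes R')$ for every $R$-algebra $R'$. If $C'$ is a complex of free modules and $z$ is a nonzerodivisor killing $H^1(C')$, then $H^1(C')$ injects into $H^1(C'/zC')$. Applying this to the regular sequence $h,x_2^q,\dots,x_d^q$ gives
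$$\ell H^1(U,M_e)\leq b\,\ell\big(R/(h,x_2^q,\dots,x_d^q)\big)=b\,q^{d-1}\ell\big(R/(h,x_2,\dots,x_d)\big).$$

\smallskip\noindent\underline{Step (2)}: The module $\Gamma(U,M_e)$ is generated by pull backs of sections of $M$.

If $R$ is regular, this is flat base change. So let $d\geq3$. Write $R=Q/(f_1,\dots,f_c)$ with $Q$ regular local of dimension $d+c$, and view $M$ as a sheaf on the punctured spectrum of $Q$. Let $\Phi$ be pull back by the $e$-th Frobenius of $Q$. It commutes with cohomology and multiplies lengths by $q^{d+c}$.

The sheaf $\Phi M$ is locally free over $Q/(f_1^q,\dots,f_c^q)$, and this ring has a filtration by ideals with $q^c$ quotients isomorphic to $R$. Thus $\Phi M$ has a filtration with $q^c$ quotients isomorphic to $M_e$, the top one being the restriction $\Phi M\to M_e$. Therefore
$$q^{d+c}\,\ell H^1(U,M)\leq q^c\,\ell H^1(U,M_e).$$
By Step (1), $H^1(U,M)=0$. Each $M_e$ satisfies the hypothesis of the lemma, so also $H^1(U,M_e)=0$. The filtration now shows that $\Phi\Gamma(M)=\Gamma(\Phi M)\to\Gamma(M_e)$ is surjective, as required.

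\smallskip\noindent\underline{Step (3)}: Let $M$ have rank $r>0$. Suppose that the pairing $\Gamma(M)\times\Gamma(M^*)\to R$ takes values in $\fm$. By Step (2) for $M$ and $M^*$, the pairing $\Gamma(M_e)\times\Gamma(M_e^*)\to R$ takes values in $\fm^q$. Write $h\cdot{\rm id}=\beta\alpha$ with $\alpha:M_e\to\sO_U^n$ and $\beta:\sO_U^n\to M_e$. The matrix $\alpha\beta$ has entries in $\fm^q$ and characteristic polynomial $T^{n-r}(T-h)^r$. So $h^r\in\fm^q$ for all $q$, which is absurd. Hence the pairing takes a unit value, and $M\cong\sO_U\oplus M'$. We conclude by induction on the rank.
\end{proof}

\begin{proof}[Proof of \eqref{purity}]
Replace $Z$ by the closure of a closed point of its generic fibre, and apply Chow's lemma. We are then in the situation of \eqref{uniform}; let $h$ be as there. The domain $R'=H^0(Z,\sO_Z)$ is finite over $R$. So there are $R$-linear maps $R'\to R^m\to R'$ whose composite is multiplication by a nonzero $h'\in R$, and an $R$-linear map $\lambda:R'\to R$ with $\lambda(1)\neq0$.

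On $U$ we have $\pi_*V_e=M_e\otimes_RR'$, and multiplication by $hh'$ on this sheaf factors through a trivial bundle. Composing with $M_e\to M_e\otimes R'$ and with ${\rm id}\otimes\lambda$ shows that $M_e$ is $hh'\lambda(1)$-trivial for all $e$. Now apply \eqref{free}.
\end{proof}

\section{Equivariant arcs}

Equivariant arcs were used to study quotient singularities by Denef and Loeser \cite{DL}, and to study quotients of complete intersections in characteristic zero by Nakamura and Shibata \cite{NS}. We produce them by counting equations, as in the theorem of Tsen and Lang and in Musta\c t\u a's work on jets of complete intersections \cite{Mu}.

Let $n\geq1$ be any integer, possibly divisible by $p$. Let $\mu_n$ act on $k[[s]]$ with $s$ of weight one, and put $t=s^n$ and $O=k[[t]]$.

\begin{prop}\label{arcs}
Let $\mu_n$ act on an affine variety $W$, fixing a closed point $w$. If $\sO_{W,w}$ is a strongly $F$-regular complete intersection, then there is a dominant equivariant morphism $\Spec k[[s]]\to W$ sending the closed point to $w$.
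\end{prop}

Let $\sA$ be a smooth $O$-scheme of finite type and relative dimension $N$. For $m\geq1$, the set $\sA(O/t^m)$ is the set of $k$-points of a smooth $k$-scheme $\sA_m$ of dimension $Nm$. By a \emph{cylinder of codimension $a$} we mean the preimage in $\sA(O)$ of an irreducible locally closed subset of codimension $a$ in some $\sA_m$.

Fix $q=p^e$. Let $P\in\sA(O)$ have ideal $I_P$, and let $z_i$ be \'etale coordinates along $P$. Then
$$\sO_\sA/I_P^{[q]}=O[\eta_1,\dots,\eta_N]/(\eta_1^q,\dots,\eta_N^q),\qquad\eta_i=z_i-z_i(P).$$
For a function $\theta$ on $\sA$, let $\epsilon_P(\theta)\leq\infty$ be the largest exponent of $t$ dividing the image of $\theta$ in this ring. It does not depend on the coordinates.

\begin{lem}\label{cylinder}
Suppose that $\ord_t\theta(P)\geq l$ for all $P$ in a cylinder $C$ of codimension $a$. Then $\epsilon_P(\theta)\geq l-(q-1)a$ for some $P\in C$.
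\end{lem}

\begin{proof}
We use induction on $a$. Let $B$ be the closure of the image of $C$ in the special fibre, and let $b$ be its codimension there. Shrinking $\sA$ and $C$, we may assume that the special fibre is irreducible and that $B$ is cut out in it by $z_1,\dots,z_b$, for \'etale coordinates $z_1,\dots,z_N$.

If $b=0$, a function which vanishes modulo $t$ on $C$ is divisible by $t$. So $t^l$ divides $\theta$, and we are done.

If $b>0$, let $\sA'$ be the pull back of $\sA\to\A^N_O$ along the map given by $z_i=tz_i'$ for $i\leq b$ and $z_i=z_i'$ for $i>b$. It is smooth over $O$, and its $O$-points are those of $\sA$ which reduce into $B$. The map $\sA'_m\to\sA_m$ is an $\A^b$-bundle over the preimage of $B$. So $C$ is a cylinder of codimension $a-b$ in $\sA'(O)$. Since $\eta_i=t\eta_i'$ for $i\leq b$, passing from $\sA$ to $\sA'$ increases $\epsilon_P(\theta)$ by at most $(q-1)b$. The induction hypothesis on $\sA'$ gives the result.
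\end{proof}

\begin{proof}[Proof of \eqref{arcs}]
The action is a $\Z/n$-grading of $k[W]$. Embed $W$ in $\A^N$ by homogeneous functions $x_i$ vanishing at $w$, of degrees $a_i\in\{1,\dots,n\}$. Near the origin, $W$ is defined by homogeneous polynomials $f_1,\dots,f_c$ of degrees $e_j\in\{0,\dots,n-1\}$, where $c=N-\dim W$. After renumbering, $g=\det(\partial f_j/\partial x_i)_{i,j\leq c}$ is not zero on $W$. By the criterion of Fedder and Glassbrenner \cite{Gl}, strong $F$-regularity gives a $q=p^e$ with
$$u=g\,(f_1\cdots f_c)^{q-1}\notin(x_1^q,\dots,x_N^q).$$

Substitute $x_i=s^{a_i}y_i$, and define elements of $O[y]$ by
$$\varphi_j=s^{-e_j}f_j,\qquad J=\det(\partial\varphi_j/\partial y_i)_{i,j\leq c},\qquad\theta=J\,(\varphi_1\cdots\varphi_c)^{q-1}.$$
Then $\theta=s^bu$ for some $b\in\Z$. Let $x^\alpha$ be a monomial of $u$ with all $\alpha_i<q$. For $P\in O^N$ we have $x(P)\equiv0\bmod s$, so the coefficient of $\xi^\alpha$ in $u(x(P)+\xi)$ is a unit. Thus the coefficient of $\eta^\alpha$ in $\theta(P+\eta)$ is a unit times $s^{b+\sum a_i\alpha_i}$. Hence there is an integer $l>0$ with $\epsilon_P(\theta)<l$ for all $P\in O^N$.

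Put $m=3l$. The congruences $\varphi_j\equiv0\bmod t^m$ are $cm$ equations on $(O/t^m)^N$, and $y=0$ is a solution. An irreducible component of the solution set gives a cylinder $C$ of codimension at most $cm$. If $\ord_tJ\geq l$ throughout $C$, then $\ord_t\theta\geq l+(q-1)cm$ on $C$. Then \eqref{cylinder} gives a point with $\epsilon_P(\theta)\geq l$, a contradiction.

So there is $P\in O^N$ with $\varphi_j(P)\equiv0\bmod t^{3l}$ and $\ord_tJ(P)<l$. Changing its last $N-c$ coordinates by multiples of $t^{3l}$, we make them algebraically independent over $k(t)$. By Hensel's lemma we can then adjust the first $c$ coordinates so that all $\varphi_j(P)=0$. The equivariant arc $x_i=s^{a_i}P_i$ passes through $w$ and lies on $W$. It is dominant because $\dim W$ of its coordinates are algebraically independent over $k$.
\end{proof}

\section{A descent theorem}

Consider the following condition on a proper geometrically integral variety $Y_K$ over a field $K$.
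\begin{enumerate}
\item[(I)] For every algebraically closed field $\Omega$ and every embedding $K\to\Omega((t))$, the Euler characteristics of the coherent sheaves on the normalization of $Y_K\otimes_K\Omega((t))$ generate $\Z$.
\end{enumerate}
This holds if $Y_K$ has a smooth rational point over each such $\Omega((t))$, in particular if $Y_K=\Spec K$. It also holds if $Y_K$ is geometrically normal and $\chi(\sO_{Y_K})=1$.

\begin{thm}\label{descent}
Let $f:Y\to X$ be a proper surjective morphism of normal varieties, with $X$ admissible. Assume that the generic fibre $Y_K$, where $K=k(X)$, is geometrically integral and satisfies {\rm(I)}. Let $V$ be a vector bundle on $Y$ which is numerically flat on all fibres and trivial on $Y_K$. Then $f_*V$ is locally free and $f^*f_*V\to V$ is an isomorphism.
\end{thm}

We keep $f$ and $V$ fixed in this section. Let $r$ be the rank of $V$ and put $H=H^0(Y_K,V)$. A \emph{base} is a normal integral excellent scheme $T$ with a dominant morphism to $X$. If $L$ is its function field, let $Y_T$ be the normalization of the closure of $Y_K\otimes_KL$ in $Y\times_XT$. The projection $f_T:Y_T\to T$ is proper, and $f_{T*}\sO=\sO_T$. The pull back $V_T$ of $V$ is numerically flat on the fibres of $f_T$. Its space of sections on the generic fibre is $H_L=H\otimes_KL$.

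We say that $V$ \emph{descends to $T$} if $V_T\cong f_T^*M$ for a vector bundle $M$. Then $M=f_{T*}V_T$, which is a subsheaf of the constant sheaf $H_L$. We use the following remarks freely.
\begin{itemize}
\item If $V$ descends to $M$ on $T$, then it descends to the pull back of $M$ on any base dominating $T$.
\item Descent at a local ring implies descent on a neighbourhood.
\item Descent may be checked after a faithfully flat regular base change, since this commutes with forming $Y_T$ and $f_{T*}V_T$.
\item Let $T'\to T$ be a proper birational morphism of bases, and suppose that $V$ descends to $M'$ on $T'$. Then $M'$ is numerically flat on the fibres over $T$. If $M'$ is trivial locally over $T$, then $V$ descends to $T$, because $Y_{T'}\to Y_T$ is proper birational and $Y_T$ is normal.
\end{itemize}

The first part of the next lemma is a form of Zariski's lemma on fibres. The Euler characteristic argument is that of Esnault, Levine and Wittenberg \cite{ELW}.

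\begin{lem}\label{order}
Let $T=\Spec O$ be a base, where $O$ is a discrete valuation ring with uniformizer $t$. For $0\neq\sigma\in H_L$ there is a number $\nu(\sigma)\in\Q$ such that
$$\ord(\gamma^*\sigma)=\nu(\sigma)\ord(t)$$
for every discrete valuation ring $O'$ dominating $O$ and every $T$-morphism $\gamma:\Spec O'\to Y_T$. If $O=\Omega[[t]]$ with $\Omega$ algebraically closed, then $\nu(\sigma)\in\Z$.
\end{lem}

\begin{proof}
On the generic fibre, $\sigma$ vanishes nowhere, so it defines a section of the bundle of lines in $V_T$. Let $\widetilde Y$ be the normalization of the closure of this section. It has the same generic fibre as $Y_T$, and every $\gamma$ lifts to it. On $\widetilde Y$, $\sigma$ is a rational section of a line subbundle of $V$. Its divisor $D$ is supported on the closed fibre, and $-D$ is nef on that fibre.

Let $\nu$ be the largest rational number with $B=D-\nu\dv(t)\geq0$. The closed fibre is connected, and one of its components is not contained in $B$. If $B\neq0$, some curve in the closed fibre therefore meets $B$ without being contained in it. Then $D$ has positive degree on this curve, which is impossible. So $D=\nu\dv(t)$, and this proves the first assertion.

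Let $O=\Omega[[t]]$, and let $n$ be the denominator of $\nu$. Then $\Theta=\frac1n\dv(t)$ is an integral combination of $D$ and $\dv(t)$. So it is an effective Cartier divisor, numerically trivial on the closed fibre. Extend any coherent sheaf on the generic fibre to an $O$-flat coherent sheaf $\sG$ on $\widetilde Y$. Twisting by a numerically trivial line bundle preserves Euler characteristics, so
$$\chi(\sG_L)=\chi(\sG/t\sG)=\sum_{i=0}^{n-1}\chi\big(\sG(-i\Theta)|_\Theta\big)=n\,\chi(\sG|_\Theta).$$
Condition (I) gives $n=1$.
\end{proof}

Taking for $O'$ the local rings of the components of the closed fibre, we see that $\sigma$ is regular on $Y_T$ if and only if $\nu(\sigma)\geq0$. An extension of $O$ multiplies $\nu$ by the ramification index. The lemma applies equally to $V^*$ and $\det V$.

\begin{lem}\label{dvr}
If $T=\Spec O$ is a base and $O$ is a discrete valuation ring, then $V$ descends to $T$.
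\end{lem}

\begin{proof}
Passing to the completed strict henselization, we may assume $O=\kappa[[t]]$ with $\kappa$ separably closed. Let $\sigma_1,\dots,\sigma_r$ be a basis of the free $O$-module $H^0(Y_T,V_T)$. A closed point of the generic fibre gives $\gamma:\Spec O'\to Y_T$, with $(O',\fm')$ a discrete valuation ring finite over $O$. Its residue field is purely inseparable over $\kappa$, so it is canonically a subfield of $\bar\kappa$. If the $\gamma^*\sigma_i$ form a basis of $\gamma^*V$, then $\nu(\sigma_1\wedge\dots\wedge\sigma_r)=0$, and the $\sigma_i$ trivialize $V_T$.

Suppose that they do not form a basis. Renumber so that $\gamma^*\sigma_1,\dots,\gamma^*\sigma_b$ is a maximal subfamily which is independent modulo $\fm'$; here $b<r$. Complete it to a basis of $\gamma^*V$. Let $z_1,\dots,z_b\in O'$ be the first $b$ coordinates of $\gamma^*\sigma_r$, and let $a_j\in\bar\kappa$ be their residues. The remaining coordinates lie in $\fm'$.

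Let $\delta$ be a derivation of $\kappa$. As $\kappa$ is formally smooth over $\mathbb F_p$, there is a local homomorphism $\iota:O\to\bar\kappa[[t]]$ with
$$\iota(t)=t,\qquad\iota(u)\equiv u+t\,\delta(u)\bmod t^2\quad(u\in\kappa).$$
For $\delta=0$ we take the inclusion. Through $\iota$, the scheme $T_1=\Spec\bar\kappa[[t]]$ is a base. Extend $\iota$ to $\iota':O'\to O''$, where $O''$ is a discrete valuation ring finite over $\bar\kappa[[t]]$, so large that $\gamma$ lifts to an $O''$-point of $Y_{T_1}$. The element
$$\sigma=\sigma_r-\sum_{j\leq b}a_j\sigma_j\ \in\ H\otimes_K\bar\kappa((t))$$
has positive order at this point. By \eqref{order}, $\nu(\sigma)\geq1$. Hence $\iota'(z_j)\equiv a_j\bmod t$ for all $j\leq b$.

Suppose that some $a_j\notin\kappa$. Let $q=p^e>1$ be minimal with $u=a_j^q\in\kappa$. Then
$$\iota'(z_j^q-u)\equiv-t\,\delta(u)\bmod t^2.$$
Taking $\delta=0$ gives $\ord(z_j^q-u)\geq2\ord(t)$ in $O'$. But $u\notin\kappa^p$, so we may also take $\delta$ with $\delta(u)=1$. This gives $\ord(z_j^q-u)=\ord(t)$, a contradiction.

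So all $a_j$ lie in $\kappa$. With $\delta=0$, the element $\sigma$ then belongs to $H_L$ and satisfies $\nu(\sigma)\geq1$. Thus $\sigma/t\in H^0(Y_T,V_T)$, which contradicts the choice of the $\sigma_i$ as a basis.
\end{proof}

\begin{lem}\label{extend}
Let $T$ be a base essentially of finite type over $k$, and let $U\subset T$ be an open subset whose complement has codimension at least two. Suppose that $V$ descends to a bundle on $U$ which extends to a vector bundle on $T$. Then $V$ descends to $T$.
\end{lem}

\begin{proof}
We may assume that $T=\Spec R$ is local, so that the bundle has a basis $\sigma_1,\dots,\sigma_r\in H_L$. It suffices to show that each $\sigma_i$ is regular on $Y_T$, for the same argument then applies to the dual basis.

Let $\Gamma\subset Y_T$ be a prime divisor which does not dominate $T$. Its valuation restricts to a divisorial valuation of $L$, whose ring $O$ is excellent. By \eqref{order}, it is enough to show that $\nu(\sigma_i)\geq0$ over $O$.

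Let $Z$ be a normal projective birational model over $R$ of the closure of a closed point of the generic fibre of $Y_T$. Then $R'=H^0(Z,\sO_Z)$ is normal and finite over $R$. By \eqref{uniform} we can write $h\cdot{\rm id}=\beta\alpha$, with $\alpha:V_e|_Z\to\sO_Z^n$ and with $h\neq0$ independent of $e$. The components of $\alpha(F^{e*}\sigma_i)$ are regular over $U$. So they are regular in codimension one on $\Spec R'$, and lie in $R'$. Applying $\beta$, we find that $h\,F^{e*}\sigma_i$ is regular on $Z$.

Let $O'$ be a discrete valuation ring of the function field of $Z$ which dominates $O$. By properness it maps to $Z$ and to $Y_{\Spec O}$. In $O'$ we get $p^e\ord(\sigma_i)\geq-\ord(h)$ for all $e$. Hence $\nu(\sigma_i)\geq0$.
\end{proof}

\begin{lem}\label{small}
Let $R$ be a noetherian local ring and $g:Z\to\Spec R$ a proper morphism with $g_*\sO_Z=\sO$. Let $I_1$ be the ideal of the reduced closed fibre $Z_1$. A vector bundle $E$ on $Z$ is trivial in each of the following cases.
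\begin{enumerate}
\item[(i)] The residue field is algebraically closed and $E|_{Z_1}$ is trivial. Moreover there are ideals $I_1\supset I_2\supset\cdots$, cofinal with the powers of $I_1$, such that $I_1I_j\subset I_{j+1}$ and $H^1(\sO_Z/I_j)=0$ for all $j$.
\item[(ii)] $\dim Z_1\leq1$, $H^1(Z,\sO_Z)=0$ and $E|_{Z_1}$ is numerically flat.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $E/I_jE$ is trivial. Then $E/I_{j+1}E$ has transition matrices $1+\xi_{\alpha\beta}$, where $\xi$ is an additive cocycle with entries in $I_j/I_{j+1}$. As $H^1(\sO_Z/I_{j+1})=0$, we can write $\xi_{\alpha\beta}=a_\beta-a_\alpha$. Modulo $I_1$ the $a_\alpha$ glue to a constant matrix. Subtracting a lift of it, we may assume that they have entries in $I_1$. Then $1+\xi_{\alpha\beta}=(1+a_\alpha)^{-1}(1+a_\beta)$, so $E/I_{j+1}E$ is trivial.

By induction, the finite length modules $H^0(E/I_jE)$ all surject onto $H^0(E|_{Z_1})$. By the Mittag-Leffler property and the theorem on formal functions, so does $H^0(Z,E)$. A lift of a trivialization of $E|_{Z_1}$ trivializes $E$.

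(ii) After a flat local extension of $R$, we may assume that the residue field is algebraically closed. Coherent sheaves on $Z$ have no $H^2$, so $H^1(\sO_Z/I_1^j)=0$ for all $j$. Since $E$ has degree zero on each component of $Z_1$, we get $h^0(E|_{Z_1})\geq\chi(E|_{Z_1})={\rm rk}\,E$. A section of a numerically flat bundle on a reduced connected curve is zero as soon as it vanishes at one point. So $E|_{Z_1}$ is trivial, and (i) applies.
\end{proof}

\begin{proof}[Proof of \eqref{descent}]
It is enough to show that $V$ descends to every base $T$ of one of the kinds listed in \eqref{adm}.

\smallskip\noindent\underline{Step (1)}: Let $T$ be a base essentially of finite type over $k$, and let $U$ be the largest open subset to which $V$ descends. By \eqref{dvr}, its complement has codimension at least two. Suppose that $U\neq T$, and let $R$ be the local ring at a generic point of $T\setminus U$. By \eqref{purity} and \eqref{extend}, $R$ is neither regular nor a complete intersection of dimension at least three. In particular $U=T$ whenever $T$ is regular.

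Nor can $R$ be a rational singularity of dimension two. Indeed, $V$ descends to a resolution of $\Spec R$ by the regular case, and the resulting bundle is trivial by \eqref{small}(ii). This settles kind (a).

\smallskip\noindent\underline{Step (2)}: Let $T=W\git G$ be of kind (b), with quotient map $\rho$, and let $M_U$ be the descent of $V$ to $U$. Strongly $F$-regular rings are normal and pseudo-rational \cite{Sm}, so $W$ is of kind (a). Hence $V$ descends to a bundle $M$ on $W$, which equals $\rho^*M_U$ on $\rho^{-1}(U)$. In this step we prove that $V$ descends to $T$, assuming that the natural $G$-linearization of $\rho^*M_U$ extends to $M$.

Let $w\in W(k)$, and let $\mu_n$ be a subgroup scheme of the stabilizer $G_w$. Choose $\gamma:\Spec k[[s]]\to W$ as in \eqref{arcs}. Then $\rho\gamma$ factors through a dominant morphism $\Spec k[[t]]\to T$, where $t=s^n$. By \eqref{dvr}, $V$ descends to a free $k[[t]]$-module $\Lambda$. Thus
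$$\gamma^*M=\Lambda\otimes_{k[[t]]}k[[s]]\quad\text{inside }H\otimes_Kk((s)),$$
and $\mu_n$ acts on the latter space through $s$ alone. So $\gamma^*M$ has an invariant basis, and $\mu_n$ acts trivially on the fibre of $M$ at $w$.

By Nagata's theorem (\cite{DG}, IV, \S3, 3.6), $G^0$ is diagonalizable and has index prime to $p$. So $G_w^0$ is diagonalizable and every element of $G_w(k)$ is semisimple. It follows that $G_w$ is generated by diagonalizable subgroups, and hence by subgroups isomorphic to some $\mu_n$. Therefore $G_w$ acts trivially on the fibre at $w$.

A linearized vector bundle with trivial stabilizer actions is the pull back of a vector bundle on the good quotient (\cite{Al}, 10.3). So $M_U$ extends to a vector bundle on $T$, and \eqref{extend} applies.

\smallskip\noindent\underline{Step (3)}: We now show that the linearization extends. If $G$ is finite, the complement of $\rho^{-1}(U)$ has codimension at least two. Then $M$ is the direct image of $\rho^*M_U$, so it is linearized. Thus kind (b) is settled for finite $G$.

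In general, choose a Frobenius kernel $D\subset G$ such that $G/D$ is smooth. By the finite case, $V$ descends to a bundle $M_1$ on $W_1=W/D$. The components of $(G/D)\times W_1$ are bases, and the action and the projection to $W_1$ are morphisms over $X$. So both pull backs of $M_1$ are the descent of $V$. This linearizes $M_1$, and hence $M$, compatibly with $\rho^*M_U$. Kind (b) is now settled.

\smallskip\noindent\underline{Step (4)}: Let $(T,\Delta)$ be an affine klt threefold, with $p>5$. Take a projective log resolution $T_0\to T$ \cite{CP}, and let $B_0$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Over $T$, the divisor $K_{T_0}+B_0$ is numerically equivalent to a combination of all the exceptional divisors with positive coefficients. Run the $(K_{T_0}+B_0)$-minimal model program over $T$ \cite{Bi}. It passes through $\Q$-factorial dlt pairs $(T_i,B_i)$ and ends with a small morphism $T_m\to T$. For each of its extremal contractions $g:T_i\to Z_i$, some component $S$ of $\lfloor B_i\rfloor$ is negative on the contracted ray.

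We use the following results of Bernasconi and Koll\'ar (\cite{BK}, Theorems 3 and 19 and Proposition 7), which rest on the vanishing theorem of \cite{ABL}. The threefold $T$ has rational singularities and the surface $S$ is normal. Moreover, since $-S$ and $-(K_{T_i}+B_i)$ are $g$-ample,
$$R^lg_*\sO_{T_i}(-jS)=0\qquad(l>0,\ j\geq0).$$

By Step (1), $V$ descends to $T_0$. Suppose that it descends to a bundle $E$ on $T_i$. Near a fibre of $g$ of dimension at most one, $E$ is trivial by \eqref{small}(ii). A fibre of dimension two has support $S$, and then $S$ is of del Pezzo type, hence rational. Numerically flat bundles on smooth projective rational surfaces are trivial (\cite{L1}, \S8). As $S$ is normal, $E|_S$ is trivial too. The vanishing above shows that \eqref{small}(i) applies with $I_j=\sO_{T_i}(-jS)$.

So $V$ descends to $Z_i$, and hence to $T_{i+1}$. By induction it descends to $T_m$. Finally \eqref{small}(ii), applied to $T_m\to T$, shows that it descends to $T$.
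\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of \eqref{main}]
Let $Z$ be the normalized graph of $\phi$, with projections $g:Z\to Y$ and $f:Z\to X$. If $\phi$ is a morphism, then $Z=Y$. Put $K=k(X)$. The generic fibre $Z_K$ is normal and birational to a smooth projective separably rationally connected $K$-variety $P$, which is a point if $\phi$ is birational. In particular $Z_K$ is geometrically integral.

By the theorem of de Jong and Starr \cite{dJS}, $P$ has a rational point over every extension of $K$ of the form $\Omega((t))$ with $\Omega$ algebraically closed (\cite{CT}, 7.5). These points are Zariski dense by the implicit function theorem. So $Z_K$ has a smooth $\Omega((t))$-point, and (I) holds.

Let $V\in\Ns(Z)$. We check that $V$ is trivial on $Z_K$. Spread $P$ out to a smooth projective scheme $\mathcal P$ over a smooth open subset $X'\subset X$. Choose a normal variety $Z'$ with proper birational $X'$-morphisms to $f^{-1}(X')$ and to $\mathcal P$. By \eqref{descent}, the pull back of $V$ to $Z'$ comes from a bundle on $\mathcal P$. The restriction of this bundle to $P$ is numerically flat, so over $\bar K$ its pull back to every rational curve is trivial. On a smooth projective separably rationally connected variety, such a bundle is trivial by a theorem of Biswas and dos Santos \cite{BdS}. It is then trivial over $K$ as well. Thus $V$ is trivial on $Z'_K$, and therefore on the normal variety $Z_K$.

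By \eqref{descent}, $V$ is the pull back of a vector bundle on $X$. That bundle is numerically flat because $f$ is proper and surjective. Since $f_*\sO_Z=\sO_X$, the tensor functor $f^*:\Ns(X)\to\Ns(Z)$ is also fully faithful, so it is an equivalence. If $Y$ is admissible, the same holds for $g^*$. The morphism $g$ is an isomorphism over $y$. If $z$ is the point above $y$, we obtain
$$\pi_1^S(Y,y)\cong\pi_1^S(Z,z)\cong\pi_1^S(X,\phi(y)).\qedhere$$
\end{proof}

\begin{rem}\label{sharp}
Suppose that a normal affine variety $X$ has a two-dimensional local ring which is not rational. Then there is a proper birational morphism $Y\to X$ with $Y$ normal and $H^1(Y,\sO_Y)\neq0$. A nonsplit extension of $\sO_Y$ by $\sO_Y$ is numerically flat on the fibres and does not descend. So a normal local complete intersection satisfies the conclusion of \eqref{descent} over all its open subsets if and only if it is rational in codimension two.

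Cones give counterexamples to wider versions of \eqref{main}. Let $X$ be the normal projective cone over a polarized smooth projective variety $B$, and let $Y\to X$ be its resolution by a $\mathbb P^1$-bundle over $B$. By \eqref{main}, $\pi_1^S(Y)\cong\pi_1^S(B)$. On the other hand $\pi_1^S(X)$ is trivial, because a bundle pulled back from $X$ is trivial on the contracted section. So birational invariance fails whenever $\pi_1^S(B)$ is nontrivial.
\begin{enumerate}
\item If $B$ is a plane cubic, then $X$ is a normal hypersurface. So rationality cannot be dropped from (a).
\item Let $p\neq5$, and let $B$ be the quotient of the Fermat quintic surface by $\mu_5$ acting with weights $(1,2,3,4)$, with its canonical polarization. The vertex of $X$ is an isolated Gorenstein singularity of dimension three, and it is the quotient of a hypersurface by $\mu_5$. So complete intersections cannot be replaced by Gorenstein rings in (a), and strong $F$-regularity cannot be dropped from (b).
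\item If $B$ is the irregular Fano fourfold of Waldron and Witaszek \cite{WW}, polarized by $-K_B$, then $X$ is klt. So the theorem does not hold for all klt varieties.
\end{enumerate}
\end{rem}

\end{document}
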